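\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}

\begin{document}

\title{Parabolic-elliptic chemotaxis with logarithmic sensitivity:\\
the critical sensitivity is of order $N^{-1/2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Neumann problem for
\[
\begin{dcases}
u_t=\Delta u-\chi\nabla\cdot\Big(\frac{u}{c+v}\nabla v\Big)+au-bu^{1+\alpha},\\
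0=\Delta v-\mu v+\nu u
\end{dcases}
\]
in an arbitrary bounded smooth domain $\Omega\subset\R^N$, where $c\ge0$. For the model without source, boundedness was known for $\chi$ up to about $2/N$, and radial blow-up for $\chi>2N/(N-2)$. The natural candidate for the threshold has been $N/(N-2)$. We show that the threshold is in fact of order $N^{-1/2}$. There are absolute constants $c_1,c_2>0$ such that all positive solutions are global and bounded if $\chi\le c_1/\sqrt N$, while for $N\ge3$ some solutions blow up in finite time if $c_2/\sqrt N\le\chi<\frac{N+2}{N-2}$ or $\chi>\frac{N+2}{N-2}$. No symmetry or convexity is assumed. The blow-up is asymptotically self-similar and occurs at any prescribed interior point. It also survives logistic damping: for every $\chi>0$ and $\alpha<1$, blow-up occurs in all sufficiently high dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

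\subsection{Overview}

Let $\Omega\subset\R^N$ be a bounded, connected, smooth domain. This paper is about the system
\begin{equation}\label{main}
\begin{dcases}
u_t=\Delta u-\chi\nabla\cdot\Big(\frac{u}{c+v}\nabla v\Big)+au-bu^{1+\alpha},&x\in\Omega,\\
0=\Delta v-\mu v+\nu u,&x\in\Omega,\\
\p_nu=\p_nv=0,&x\in\p\Omega,
\end{dcases}
\end{equation}
where
\begin{equation}\label{par}
\chi,\mu,\nu>0,\quad c\ge0,\quad 0<\alpha\le1,\quad\text{and either $a=b=0$, or $a\ge0$ and $b>0$.}
\end{equation}
Here $u$ is a population density and $v$ is the concentration of an attractant that the population produces. The cells climb the gradient of $\log(c+v)$, in accordance with the Weber--Fechner law. The basic question is how large $\chi$ can be before solutions blow up.

Most work concerns the minimal model $a=b=c=0$. For $N=2$, solutions are bounded for every $\chi$ \cite{FS16}. For $N\ge3$, Nagai and Senba \cite{NS} proved that radial solutions in a ball are bounded if $\chi<\frac2{N-2}$, and that some of them blow up if $\chi>\frac{2N}{N-2}$.\footnote{The introduction of \cite{Bl} quotes the first range as $\chi<\frac N{N-2}$. The range in \cite{NS} is $\chi<\frac2{N-2}$; compare \cite{Le26}.} Without symmetry, global existence and boundedness hold for $\chi<2/N$ \cite{Bi,FWY}. Kurt \cite{Ku} enlarged this range by a term of lower order in $N$. Locating the threshold is a well-known open problem; see \cite{Bl,Le25}.

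Chen, Ruau and Shen \cite{CRS} studied the more general flux $\chi u^m(1+v)^{-\beta}\nabla v$, with signal production $\nu u^\gamma$ and a logistic-type source. System \eqref{main} with $c=1$ is their case $m=\beta=\gamma=1$. For $N\ge2$, their Theorem 1.2(2) again gives boundedness for $\chi<2/N$. Their Theorem 1.3 gives boundedness for every $\chi$ if $a,b>0$ and $\alpha>1$. They discuss the optimality of the latter exponent, and point out that the blow-up results they collect do not apply to their model.

Several results have pointed to $\frac N{N-2}$ as the critical value of $\chi$. Global generalized solutions exist below it, for the minimal model \cite{Bl} and, when $N\ge4$, for its fully parabolic version \cite{LW}. Fujie and Senba \cite{FS18} proved boundedness below it for a fully parabolic system in which the cells relax much faster than the signal, and proposed it as the threshold.

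The known bounds for the threshold of \eqref{main} are thus of order $N^{-1}$ and of order $1$. We improve both, and show that the true order is $N^{-1/2}$.

\subsection{Definitions and notation}

Initial data are always assumed to satisfy
\begin{equation}\label{init}
u_0\in C(\overline\Omega),\qquad \min_{\overline\Omega}u_0>0.
\end{equation}
After replacing $(v,c)$ by $(v/\nu,c/\nu)$, we assume in all proofs that $\nu=1$. We write $\langle y\rangle=(1+|y|^2)^{1/2}$. We denote by $G_\tau$ the heat kernel on $\R^N$ and, for $N\ge3$, by $\Gamma$ the fundamental solution of $-\Delta$.

\begin{proposition}[Local existence]\label{P:local}
For each $u_0$ satisfying \eqref{init}, system \eqref{main} has a unique classical solution on a maximal interval $(0,T_{\max})$. It is positive and smooth on $(0,T_{\max})\times\overline\Omega$, and it is the only positive continuous solution of the corresponding Duhamel equation. If $T_{\max}<\infty$, then $u$ is unbounded.
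\end{proposition}

For $c>0$ this is \cite[Proposition 1.1]{CRS} and its proof, together with Schauder theory. The same proof works for $c=0$. Indeed, $v\ge C^{-1}\int_\Omega u$, and $\int_\Omega u$ cannot reach zero in finite time while $u$ is bounded.

\begin{definition}
Let $N\ge3$ and $1<\sigma<N/2$. A {\rm profile with exponent $\sigma$} is a smooth function $U$ on $\R^N$, bounded above and below by positive multiples of $\langle y\rangle^{-2\sigma}$, such that
\begin{equation}\label{ss}
\bar u(t,x)=|t|^{-\sigma}U\big(x/\sqrt{|t|}\big),\qquad \bar v(t,\cdot)=\Gamma*\bar u(t,\cdot)
\end{equation}
solve $\bar u_t=\Delta\bar u-\chi\nabla\cdot(\bar u\nabla\log\bar v)$ in $(-\infty,0)\times\R^N$.
\end{definition}

\subsection{Statements of the main results}

The first theorem gives boundedness. It is proved in Section~\ref{S:bdd}.

\begin{theorem}[Boundedness and global existence]\label{T:bdd}
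There is an absolute constant $c_1>0$ with the following property. If $N\ge1$, \eqref{par} holds and $\chi\le c_1/\sqrt N$, then for every $u_0$ satisfying \eqref{init},
\[
T_{\max}=\infty\qquad\text{and}\qquad\sup_{t>0}\|u(t,\cdot)\|_\infty<\infty.
\]
\end{theorem}

The second theorem gives blow-up. Its two parts are proved in Sections~\ref{S:prof} and~\ref{S:blow}.

\begin{theorem}[Finite-time blow-up]\label{T:blow}
There is an absolute constant $c_2>0$ such that the following hold for $N\ge3$.
\begin{itemize}
\item[(1)] A profile with exponent $\sigma$ exists in each of these cases:
\begin{itemize}
\item[(i)] $\chi>\frac{N+2}{N-2}$, with $\sigma=\frac{\chi+1}{\chi-1}$;
\item[(ii)] $\frac{c_2}{\sqrt N}\le\chi<\frac{N+2}{N-2}$, with some $\sigma\in\big(1,\,1+\frac1{\chi\sqrt N}\big]$.
\end{itemize}
\item[(2)] Let $U$ be a profile with exponent $\sigma$. Assume \eqref{par}, and assume $\alpha\sigma<1$ if $b>0$. Then for every $x_0\in\Omega$ and every small $T>0$ there is $u_0$ satisfying \eqref{init} for which $T_{\max}=T$. Moreover, for some $m<2\sigma$ and $C>0$,
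\begin{equation}\label{asy}
|u(t,x)-\bar u(t-T,x-x_0)|\le C\big(|x-x_0|^2+T-t\big)^{-m/2}\quad\text{on }[0,T)\times\Omega.
\end{equation}
In particular, $(T-t)^\sigma u(t,x_0)\to U(0)$ as $t\to T$, and $x_0$ is the only blow-up point.
\end{itemize}
\end{theorem}

For $a=b=0$, let $\chi_*(\Omega)$ be the supremum of all $\chi'$ such that every solution of \eqref{main} with $\chi<\chi'$ is global and bounded. The two theorems immediately give the following.

\begin{corollary}[The critical sensitivity]\label{Cor}
Let $N\ge3$ and $c\ge0$.
\begin{itemize}
\item[(1)] For every bounded smooth domain $\Omega\subset\R^N$,
\[
\frac{c_1}{\sqrt N}\le\chi_*(\Omega)\le\min\Big\{\frac{c_2}{\sqrt N},\ \frac{N+2}{N-2}\Big\}.
\]
\item[(2)] Let $0<\alpha<1$, $a\ge0$ and $b>0$. Finite-time blow-up occurs in every $\Omega$ if $\chi>\max\{\frac{N+2}{N-2},\frac{1+\alpha}{1-\alpha}\}$. For any fixed $\chi>0$, it occurs in every $\Omega$ once $N$ is large enough, unless $\chi>1$ and $\alpha\ge\frac{\chi-1}{\chi+1}$.
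\end{itemize}
\end{corollary}

\noindent The exception in the last sentence is removed in Proposition~\ref{P:large} below.

\subsection{Remarks}

\begin{remark}[Comparison with earlier results]
In high dimensions, Corollary~\ref{Cor}(1) rules out both $\frac N{N-2}$ and every threshold of order $1/N$. In particular, classical solutions can blow up in the range where \cite{Bl} provides global generalized solutions. In every dimension $N\ge3$, the blow-up condition $\chi>\frac{2N}{N-2}$ of \cite{NS} is lowered to $\chi>\frac{N+2}{N-2}$, and the ball is replaced by any domain. Corollary~\ref{Cor}(2) shows that for $m=\beta=\gamma=1$ and $N\ge3$, the exponent $1$ in the condition $\alpha>1$ of \cite[Theorem 1.3(1)(i)]{CRS} cannot be lowered.
\end{remark}

\begin{remark}[Ideas for boundedness]
The usual estimate of $\int u^p$ needs $p\chi<1$ and $p>N/2$, which gives $2/N$. For the fully parabolic system, Winkler \cite{Wi} reached $\sqrt{2/N}$ by using a negative power of $v$ as a weight. That argument uses the parabolic equation for $v$. In \eqref{main}, $v_t$ contains a nonlocal term with no evident sign.

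We never differentiate $v$ in time. Instead we work with
\[
\int_\Omega u^p(-\Delta\log u)_+^{2p}\qquad\text{and}\qquad\int_\Omega u^p|\nabla\log u|^{4p}.
\]
In the first functional, $u$ plays the role that $v$ plays in Winkler's, and the dissipation gains the same factor $\sqrt p$. The quantity $-\Delta\log u$ is that of Li and Yau \cite{LY}. It was recently used for constant sensitivity in \cite{EFS}. The signal is controlled by elliptic estimates whose leading constants do not depend on $N$ (Lemma~\ref{L:ell}). They are relatives of \cite[Proposition 1.3]{KS} and \cite[Proposition 2.2]{CRS}.
\end{remark}

\begin{remark}[Ideas for blow-up]
Logarithmic sensitivity leaves the exponent $\sigma$ free. In case (i) the profile is explicit. As $\chi\to\infty$ it tends, after normalization, to the explicit profile for constant sensitivity in \cite{BCKSV}; see also \cite{HMV}. In case (ii) we shoot from infinity, with $\sigma$ as the parameter. When $\chi\sqrt N$ is large, the profile equation near the sphere $|y|^2=2N$ is close to the Giga--Kohn equation \cite{GK} for $u_t=u_{xx}+u^2$. This forces a change of sign for a suitable $\sigma$, and a Pohozaev-type identity turns the borderline solution into a profile. To pass from $\R^N$ to $\Omega$, we use the familiar principle that a self-similar solution is stable up to finitely many modes; see \cite{CZ} for constant sensitivity.
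\end{remark}

\begin{remark}[What remains open]
We have not computed $c_1$ and $c_2$. Theorem~\ref{T:bdd} and case (ii) are therefore improvements for large $N$ only. We do not determine the exact value of $\chi_*(\Omega)$, and we do not treat the single value $\chi=\frac{N+2}{N-2}$.
\end{remark}

Section~\ref{S:pre} collects standard inequalities and kernel bounds. Section~\ref{S:bdd} proves boundedness, Section~\ref{S:prof} constructs the profiles, and Section~\ref{S:blow} constructs the blow-up solutions.

\section{Preliminaries}\label{S:pre}

\subsection{Basic inequalities}

Integrating the first equation of \eqref{main}, and testing the second with $v^{p-1}$, gives
\begin{equation}\label{mass}
\sup_{t<T_{\max}}\int_\Omega u<\infty,\qquad \|v\|_{L^p}\le\mu^{-1}\|u\|_{L^p}.
\end{equation}
For $\delta>0$, $p\ge2$, $u>0$ and $W\ge0$, Ehrling's lemma and the trace inequality give
\begin{equation}\label{ehr}
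\int_\Omega u^p\le\delta\int_\Omega u^{p-2}|\nabla u|^2+C_\delta\Big(\int_\Omega u\Big)^p,\qquad
\int_{\p\Omega}W\le\delta\int_\Omega|\nabla\sqrt W|^2+C_\delta\int_\Omega W.
\end{equation}
If $\p_nf=\p_ng=0$ on $\p\Omega$, then differentiating these conditions tangentially gives
\begin{equation}\label{bdry}
|\p_n(\nabla f\cdot\nabla g)|\le C_\Omega|\nabla f||\nabla g|\quad\text{on }\p\Omega.
\end{equation}

\subsection{Heat kernels and Green functions}

Let $N\ge3$. Let $G^\Omega_\tau(x,y)$ be the Neumann heat kernel and $\Gamma^\Omega(x,y)$ the Neumann Green function of $\mu-\Delta$. We use the following classical bounds, which come from the parametrix construction (see \cite{It}). For $x,y\in\Omega$ and $0<\tau\le1$,
\begin{gather}
G^\Omega_\tau(x,y)+\sqrt\tau\,|\nabla_yG^\Omega_\tau(x,y)|\le CG_{C\tau}(x-y),\label{K1}\\
C^{-1}|x-y|^{2-N}\le\Gamma^\Omega(x,y)\le C|x-y|^{2-N},\qquad|\nabla_x\Gamma^\Omega(x,y)|\le C|x-y|^{1-N}.\label{K2}
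\end{gather}
If $y$ stays in a compact subset of $\Omega$, then also
\begin{equation}\label{K3}
|G^\Omega_\tau-G_\tau|+|\nabla_y(G^\Omega_\tau-G_\tau)|\le C\tau,\qquad
|\Gamma^\Omega-\Gamma|+|x-y||\nabla_x(\Gamma^\Omega-\Gamma)|\le C|x-y|^{3-N}.
\end{equation}

For $t<0$ and $x\in\R^N$, set $\rho(t,x)=(|x|^2+|t|)^{1/2}$. For Borel functions $f$ and vector fields $F$ on $(-\infty,0)\times\R^N$, set
\[
\|f\|_l=\sup\rho^l|f|,\qquad \cH F(t,x)=\int_{-\infty}^t\int_{\R^N}\nabla G_{t-s}(x-y)\cdot F(s,y)\,dy\,ds.
\]

\begin{lemma}\label{L:wt}
\begin{itemize}
\item[(1)] If $0<j<l<N$, then $\int_{\R^N}|x-y|^{j-N}\rho(t,y)^{-l}dy\le C\rho(t,x)^{j-l}$.
\item[(2)] If $l,\kappa>0$, then $\big(G_{\kappa\tau}*\rho(t-\tau,\cdot)^{-l}\big)(x)\le C(\rho(t,x)^2+\tau)^{-l/2}$ for all $\tau>0$.
\item[(3)] If $l>0$, then $\|\cH F\|_l\le C\|F\|_{l+1}$, and
\[
|\cH F(t,x)-\cH F(t,x')|\le C\|F\|_{l+1}|x-x'|^{1/2}\big(\rho(t,x)^{-l-1/2}+\rho(t,x')^{-l-1/2}\big).
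\]
\end{itemize}
\end{lemma}

\begin{proof}
For (1), scale so that $\rho(t,x)=1$. Use $\rho^{-l}\le C\langle y\rangle^{-l}$ if $|t|\ge\frac12$, and $\rho^{-l}\le|y|^{-l}$ otherwise. For (2), put $s=t-\tau$. Since $|s|\ge\tau$, we have $\rho(s,y)^{-1}\le\rho(s,x)^{-1}(1+|x-y|/\sqrt\tau)$, and $\rho(s,x)^2=\rho(t,x)^2+\tau$. Part (3) follows by integrating (2) in $\tau$, using $|\nabla G_\tau|\le C\tau^{-1/2}G_{2\tau}$ and
\[
|\nabla G_\tau(x)-\nabla G_\tau(x')|\le C|x-x'|^{1/2}\tau^{-3/4}\big(G_{2\tau}(x)+G_{2\tau}(x')\big).\qedhere
\]
\end{proof}

\section{Boundedness and global existence with weak sensitivity}\label{S:bdd}

In this section we prove Theorem~\ref{T:bdd}. We fix
\[
p=4N\qquad\text{and assume}\qquad\varepsilon\coloneqq\chi\sqrt p\le1.
\]
The letter $C$ denotes \emph{absolute} constants. The letter $C_*$ denotes constants that may depend on $N$, $\Omega$, the parameters and $u_0$, but not on $t$. Integrals are over $\Omega$ unless indicated otherwise. Put $\hat v=c+v$ and
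\begin{gather*}
A=\nabla\log u,\quad J=|A|^2,\quad Y=-\nabla\cdot A,\qquad
B=\nabla\log\hat v,\quad K=|B|^2,\quad H=-\nabla\cdot B,\\
z=u/\hat v,\quad\mu_0=\mu c/\hat v\in[0,\mu],\quad S=H-A\cdot B,\quad M=Y_++J+K+z+\mu.
\end{gather*}
The two equations of \eqref{main} become
\begin{equation}\label{eqs}
(\log u)_t=-Y+J+\chi S+a-bu^\alpha,\qquad H=z+K-\mu+\mu_0.
\end{equation}
In particular $|H|\le M$ and $|S|\le2M$. We write $DA$ and $DB$ for the Hessians of $\log u$ and $\log\hat v$.

\subsection{A technical lemma}

\begin{lemma}\label{L:pt}
Let $\mathcal PF=F_t-\Delta F-2A\cdot\nabla F$. Then
\begin{align}
\mathcal PY&\le-\chi B\cdot\nabla Y+C\chi M^2+b\alpha u^\alpha(\alpha J-Y),\label{PY}\\
\mathcal PJ&=-2|DA|^2+2\chi A\cdot\nabla S-2b\alpha u^\alpha J.\label{PJ}
\end{align}
On $\p\Omega$ we have $|\p_nJ|\le C_*J$, $|\p_nK|\le C_*K$ and $|\p_nY|\le C_*(J+K)$.
\end{lemma}

\begin{proof}
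Since $\nabla z=z(A-B)$ and $\nabla\mu_0=-\mu_0B$, we have
\begin{align}
\nabla H&=z(A-B)+2(DB)B-\mu_0B,\label{gH}\\
\Delta H&=2|DB|^2-2B\cdot\nabla H+z(|A-B|^2+H-Y)+\mu_0(H+K),\notag\\
\Delta J&=2|DA|^2-2A\cdot\nabla Y,\qquad
\Delta(A\cdot B)=2DA:DB-B\cdot\nabla Y-A\cdot\nabla H.\notag
\end{align}
Applying $2A\cdot\nabla$ to the first equation in \eqref{eqs} gives \eqref{PJ}. Applying $-\Delta$ to it gives
\begin{align*}
\mathcal PY={}&-\chi B\cdot\nabla Y-2|DA|^2+2\chi DA:DB-2\chi|DB|^2+\chi(2B-A)\cdot\nabla H\\
&-\chi z(|A-B|^2+H-Y)-\chi\mu_0(H+K)+b\alpha u^\alpha(\alpha J-Y).
\end{align*}
As $\chi\le1$, we have $-2|DA|^2+2\chi DA:DB\le\chi|DB|^2$. By \eqref{gH}, $(2B-A)\cdot\nabla H\le|DB|^2+CM^2$. Since $zY\le M^2$, \eqref{PY} follows.

On $\p\Omega$, the normal derivatives of $u$, $(\log u)_t$, $z$ and $\mu_0$ vanish. Hence \eqref{eqs} gives $\p_nY=\p_n(J+\chi K-\chi A\cdot B)$. The boundary estimates now follow from \eqref{bdry}.
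\end{proof}

\subsection{Dimension-free estimates for $v$ and $\nabla v$}

In this subsection we bound $z$ and $K$ in terms of $Y_+$ and $J$. For the rest of the section, set
\begin{gather*}
\|F\|=\Big(\int u^p|F|^{2p+1}\Big)^{\frac1{2p+1}},\qquad I=\int\hat v^pK^{3p+1},\\
W_1=u^pY_+^{2p},\qquad W_2=u^pJ^{2p},\qquad W_3=u^pz^{2p}=\hat v^pz^{3p},\qquad W_4=\hat v^pK^{3p}.
\end{gather*}
On $\{W_i>0\}$ let $X_i=\nabla\log W_i$, and put $D_i=\int W_i|X_i|^2=4\int|\nabla\sqrt{W_i}|^2$. All lower-order terms will be bounded by
\[
\cB=\int u^p+\sum_{i=1}^4\Big(\int W_i+\int_{\p\Omega}W_i\Big).
\]
For a constant $\Lambda\ge\mu^{2p+1}$, define $\cN\ge0$ by
\begin{equation}\label{defN}
\cN^{2p+1}=\|Y_+\|^{2p+1}+\|J\|^{2p+1}+\Lambda\cB.
\end{equation}
Then $\|Y_+\|$, $\|J\|$ and $\|\mu\|$ are all at most $\cN$.

\begin{lemma}\label{L:ell}
The constant $\Lambda$ can be fixed, independently of $t$, so that
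\[
\|M\|\le C\cN\qquad\text{and}\qquad D_3+D_4+I\le C_*\cN^{2p+1}.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We estimate $z$. Since $\log W_3=3p\log u-2p\log\hat v$ and $\p_nW_3=0$,
\[
D_3=-\int W_3\Delta\log W_3=\int W_3(3pY-2pH).
\]
Using $H\ge z-\mu$ and H\"older's inequality, we get
\[
D_3+2p\|z\|^{2p+1}\le\big(3p\|Y_+\|+2p\|\mu\|\big)\|z\|^{2p}.
\]
Hence $\|z\|\le\frac52\cN$ and $D_3\le C_*\cN^{2p+1}$.

\medskip\noindent\textbf{Step 2.} We estimate $K$. By $\Delta K=2|DB|^2-2B\cdot\nabla H$ and \eqref{gH},
\[
\Delta K+2B\cdot\nabla K=2|DB|^2+2zK-2zA\cdot B+2\mu_0K\ge zK-zJ.
\]
Let $\omega=\hat v^{1/3}K$, so that $W_4=\omega^{3p}$. Since $H\le z+K$,
\[
\hat v^{-1/3}\Big(\Delta\omega+\frac43B\cdot\nabla\omega\Big)=\Delta K+2B\cdot\nabla K+\frac59K^2-\frac13KH\ge\frac29K(K+z)-zJ.
\]
Multiply by $\hat v^{1/3}\omega^{3p-1}$ and integrate. Because $\int B\cdot\nabla W_4=\int W_4H$, we obtain
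\[
\frac{3p-1}{9p^2}D_4+\frac29\int W_4(K+z)\le\int\hat v^pK^{3p-1}zJ+\frac4{9p}\int W_4(K+z)+C_*\cB.
\]
Here $\frac4{9p}\le\frac19$. According to whether $zJ\le K^2/18$ or not,
\[
K^{3p-1}zJ\le\tfrac1{18}K^{3p+1}+18^{\frac{3p-1}2}(zJ)^{\frac{3p+1}2}.
\]
By H\"older's inequality and Step 1,
\[
\int\hat v^p(zJ)^{\frac{3p+1}2}=\int u^pz^{\frac{p+1}2}J^{\frac{3p+1}2}\le\big(\tfrac52\cN\big)^{2p+1}.
\]
Choose $\Lambda$ larger than the constant $C_*$ above. Then $\frac{3p-1}{9p^2}D_4+\frac1{18}I\le C^p\cN^{2p+1}$. Finally,
\[
\|K\|^{2p+1}=\int\hat v^pz^pK^{2p+1}\le\|z\|^{2p+1}+I\le C^p\cN^{2p+1}.
\]
Taking the $(2p+1)$-th root gives $\|K\|\le C\cN$ with an absolute constant.
\end{proof}

\subsection{Differential inequalities for $u$}

\begin{lemma}\label{L:par}
For $0<t<T_{\max}$,
\begin{align}
\frac d{dt}\int W_1+\frac14D_1+\frac{\sqrt p}4\|Y_+\|^{2p+1}&\le C\varepsilon\sqrt p\,\cN^{2p+1}+C_*\cB+b\int u^\alpha W_2,\label{dW1}\\
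\frac d{dt}\int W_2+\frac14D_2+\frac p4\|J\|^{2p+1}&\le C\varepsilon p\,\cN^{2p+1}+C_*\cB-pb\int u^\alpha W_2.\label{dW2}
\end{align}
\end{lemma}

\begin{proof}
\textbf{Step 1.} We derive an inequality common to both functionals. Let $F=Y$ or $F=J$, and let $W=u^pF_+^{2p}$. On $\{F>0\}$ put $\Theta=\nabla\log F$ and $X=pA+2p\Theta$. Insert $F_t=\Delta F+2A\cdot\nabla F+\mathcal PF$ and \eqref{eqs} into $\frac d{dt}\int W$, and integrate the two Laplacians by parts. The terms that are quadratic in $A$ and $\Theta$ add up to $-\int WQ$, where
\[
Q=|X|^2-pJ-2p|\Theta|^2-4pA\cdot\Theta=\Big(1-\frac1{2p}\Big)|X|^2-A\cdot X+\frac p2J\ge\frac12|X|^2+\frac p4J.
\]
The boundary term is $2p\int_{\p\Omega}u^pF_+^{2p-1}\p_nF$. It is at most $C_*\cB$, by Lemma~\ref{L:pt}, Young's inequality and $u^pK^{2p}\le W_3+W_4$. By Lemma~\ref{L:ell} and H\"older's inequality,
\begin{equation}\label{hold}
\int WM+\int u^pF_+^{2p-1}M^2\le C\cN^{2p+1}.
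\end{equation}
Therefore
\begin{equation}\label{gen}
\frac d{dt}\int W+\int W\Big(\frac12|X|^2+\frac p4J\Big)\le2p\int u^pF_+^{2p-1}\mathcal PF+C\chi p\,\cN^{2p+1}+C_*\cB-pb\int u^\alpha W.
\end{equation}

\medskip\noindent\textbf{Step 2.} Take $F=Y$. The drift term in \eqref{PY} contributes
\[
-\chi\int B\cdot(\nabla W_1-pW_1A)=\chi\int W_1(pA\cdot B-H).
\]
By \eqref{hold}, this term and the term with $M^2$ contribute at most $C\chi p\,\cN^{2p+1}$. Since $\alpha\le1$, Young's inequality gives $2p\alpha Y_+^{2p-1}(\alpha J-Y)\le J^{2p}$. So the logistic term in \eqref{PY} contributes at most $b\int u^\alpha W_2$. The gain of $\sqrt p$ comes from one more integration by parts:
\[
\|Y_+\|^{2p+1}=\int W_1Y=\int W_1X_1\cdot A\le\frac1{\sqrt p}\int W_1\Big(|X_1|^2+\frac p4J\Big).
\]
Since $\chi p=\varepsilon\sqrt p$, \eqref{gen} now gives \eqref{dW1}.

\medskip\noindent\textbf{Step 3.} Take $F=J$. We have $|\Theta\cdot A|\le2|DA|$, $|Y|\le\sqrt N|DA|$ and $2+\sqrt N\le2\sqrt p$. As $A\cdot n=0$ on $\p\Omega$,
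\begin{align*}
4\chi p\int u^pJ^{2p-1}A\cdot\nabla S&=-4\chi p\int u^pJ^{2p-1}S\big((X_2-\Theta)\cdot A-Y\big)\\
&\le4\chi p\int u^pJ^{2p-1}|S|\big(|X_2|\sqrt J+2\sqrt p\,|DA|\big)\\
&\le\frac14D_2+4p\int u^pJ^{2p-1}|DA|^2+C\chi^2p^2\int u^pJ^{2p-1}M^2.
\end{align*}
The middle term is cancelled by the first term in \eqref{PJ}. Since $\chi p+\chi^2p^2\le2\varepsilon p$, \eqref{hold} and \eqref{gen} give \eqref{dW2}.
\end{proof}

\subsection{Proof of Theorem \ref{T:bdd}}

\begin{proof}
Set
\[
\mathcal E=\int W_1+p^{-1/2}\int W_2,\qquad\mathcal D=D_1+D_2+\|Y_+\|^{2p+1}+\|J\|^{2p+1}.
\]
Add $p^{-1/2}$ times \eqref{dW2} to \eqref{dW1}. The logistic terms have a nonpositive sum, so
\[
\mathcal E'+\frac{D_1+D_2}{4\sqrt p}+\frac{\sqrt p}4\big(\|Y_+\|^{2p+1}+\|J\|^{2p+1}\big)\le C_0\varepsilon\sqrt p\,\cN^{2p+1}+C_*\cB,
\]
with an absolute constant $C_0\ge1$. Put $c_1=1/(16C_0)$. If $\chi\le c_1/\sqrt N$, then $C_0\varepsilon\le\frac18$, and \eqref{defN} yields
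\begin{equation}\label{ED}
\mathcal E'+\frac{\mathcal D}{8\sqrt p}\le C_*\cB.
\end{equation}

It remains to absorb $\cB$. Let $\delta>0$. By \eqref{ehr}, $\int_{\p\Omega}W_i\le\delta D_i+C_\delta\int W_i$. By Young's inequality and \eqref{mass},
\[
\sum_{i=1}^4\int W_i\le\delta\big(\|Y_+\|^{2p+1}+\|J\|^{2p+1}+\|z\|^{2p+1}+I\big)+C_\delta\Big(1+\int u^p\Big).
\]
By \eqref{ehr}, \eqref{mass} and $J\le1+J^{2p+1}$, we also have $\int u^p\le\delta\|J\|^{2p+1}+C_\delta$. Apply these three estimates in turn, with successively smaller values of $\delta$, and use Lemma~\ref{L:ell}. This gives $\cB\le\delta(\mathcal D+\cB)+C_\delta$ for every $\delta>0$, with $C_\delta$ independent of $t$. Since $\mathcal E\le\cB$, \eqref{ED} implies $\mathcal E'+\mathcal E\le C_*$.

Thus $\mathcal E$ is bounded on $[t_0,T_{\max})$ for any $t_0\in(0,T_{\max})$. Hence so is
\[
\int|\nabla u^{1/4}|^{4p}=4^{-4p}\int W_2.
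\]
As $4p>N$, Morrey's inequality and \eqref{mass} show that $u$ is bounded. Then $T_{\max}=\infty$ by Proposition~\ref{P:local}.
\end{proof}

\section{Self-similar profiles}\label{S:prof}

In this section we prove Theorem~\ref{T:blow}(1). We look for radial profiles, written as functions of $\xi=|y|^2/2$. Given $w(\xi)$, put
\[
V(\xi)=\int_\xi^\infty w,\qquad U=Nw+2\xi w',\qquad q=w/V.
\]
Then $-\Delta_yV=U$ and $U=\nabla_y\cdot(yw)$. Both sides of the equation for $\bar u$ are divergences of radial fields, and these fields agree if
\begin{equation}\label{ode}
U'+\chi qU=\xi w'+\sigma w,\qquad\text{that is,}\qquad2\xi w''+(N+2-\xi)w'-\sigma w+\chi qU=0.
\end{equation}
So it is enough to solve \eqref{ode} with $w$ smooth on $[0,\infty)$, $w>0$, $U>0$, and $\xi^\sigma w$ and $\xi^\sigma U$ tending to positive limits as $\xi\to\infty$. Note that \eqref{ode} can also be written as
\begin{equation}\label{Ueq}
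U'=\big(\tfrac12-\chi q\big)U-\big(\tfrac N2-\sigma\big)w.
\end{equation}

\subsection{Proof of Theorem \ref{T:blow} (1) under condition (i)}

\begin{proof}
Let $\sigma=\frac{\chi+1}{\chi-1}$. Condition (i) says that $d\coloneqq N-2\sigma>0$. Put $X=\xi+d/\sigma$ and $V=X^{1-\sigma}$. Then
\[
w=(\sigma-1)X^{-\sigma},\qquad U=dw\Big(1+\frac2X\Big),\qquad\chi q=\frac{\sigma+1}X.
\]
Hence $U'=-dw\big(\frac\sigma X+\frac{2(\sigma+1)}{X^2}\big)$, and $U'+\chi qU=dw/X=\xi w'+\sigma w$.
\end{proof}

\subsection{Technical lemmas}

Let $N\ge14$ and $\sigma\in[1,2]$. In order to include $\sigma=1$, we use $Z=(\sigma-1)V$ as an unknown. Thus \eqref{ode} is coupled with
\[
Z'=-(\sigma-1)w,\qquad q=(\sigma-1)w/Z.
\]

\begin{lemma}\label{L:inf}
There is $R>0$ such that for each $\sigma\in[1,2]$ this system has a solution on $[R,\infty)$ with $w>0$ and
\[
\xi^\sigma w\to1,\qquad\xi^{\sigma+1}w'\to-\sigma,\qquad\xi^{\sigma-1}Z\to1\qquad\text{as }\xi\to\infty.
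\]
The values $(w,w',Z)(R)$ depend continuously on $\sigma$.
\end{lemma}

\begin{proof}
Put $h=\xi w'+\sigma w$. Then $U=(N-2\sigma)w+2h$, and \eqref{ode} reads
\[
h-2h'=\Phi\coloneqq(N-2\sigma)(h-\sigma w)/\xi+\chi qU.
\]
For continuous $h$ in the unit ball of the norm $\sup_{\xi\ge R}\xi^{\sigma+1/2}|h|$, define
\[
w=\xi^{-\sigma}\Big(1-\int_\xi^\infty s^{\sigma-1}h\,ds\Big),\qquad Z=\xi^{1-\sigma}+(\sigma-1)\int_\xi^\infty(w-s^{-\sigma})\,ds.
\]
Both $\xi^\sigma w$ and $\xi^{\sigma-1}Z$ equal $1+O(\xi^{-1/2})$. Hence $\Phi$ and its Lipschitz constant with respect to $h$ are $O(\xi^{-\sigma-1})$, uniformly in $\sigma$. For large $R$, the map $h\mapsto\frac12\int_\xi^\infty e^{(\xi-s)/2}\Phi\,ds$ is therefore a uniform contraction of the ball. Written in terms of $\xi^\sigma h$, it depends continuously on $\sigma$.
\end{proof}

Continue this solution to the left, and let $(\xi_\sigma,\infty)$ with $\xi_\sigma\ge0$ be the maximal interval on which $w>0$. On this interval,
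\begin{equation}\label{qb}
U>0\qquad\text{and}\qquad0\le q\le\frac{N-2}{2\xi}.
\end{equation}
Indeed, $U>0$ for large $\xi$, and at a largest zero \eqref{Ueq} would give $U'<0$, which is impossible. So $\xi^{N/2}w$ is increasing, and for $\sigma>1$ this gives $V\ge2\xi w/(N-2)$.

By \eqref{qb}, $w$ solves a linear equation whose coefficients are locally bounded on $(0,\infty)$. Thus if $\xi_\sigma>0$, the solution extends across $\xi_\sigma$, and $w(\xi_\sigma)=0<w'(\xi_\sigma)$. Consequently
\[
\Sigma=\{\sigma\in[1,2]:\xi_\sigma>0\}
\]
is relatively open in $[1,2]$. The next two lemmas show that $\Sigma$ is nonempty when $\chi\sqrt N$ is large.

\begin{lemma}\label{L:GK}
There is $\eta\in(0,\frac1{10}]$ such that every solution of
\begin{equation}\label{GK}
F''=xF'+F-F^2,\qquad0<F(0)\le e\eta,\qquad0\le F'(0)\le\sqrt2F(0)
\end{equation}
changes sign at some $x>0$.
\end{lemma}

\begin{proof}
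By continuous dependence, we can choose $\eta$ so that $|F|<\frac12$ on $[0,2]$. Zeros of $F$ are simple, so suppose that $F>0$ on its maximal interval. Put
\[
P(F)=\tfrac13F^3-\tfrac12F^2\ge-\tfrac16,\qquad E=\tfrac12F'^2+P(F).
\]
Then $0\le E'=xF'^2\le2x(E+\frac16)$, so the maximal interval is $[0,\infty)$.

While $F<1$, we have $(e^{-x^2/2}F')'>0$, so $F$ is increasing and convex. Hence $F$ first reaches $\frac12$ at some $x_1>2$, and then reaches $1$ at some $x_2$. On $[x_1,x_2]$ we have $F''\ge2F'$, so $F'(x_2)\ge1$. It follows that $E\ge\frac13$ on $[x_2,\infty)$.

Suppose that $F'>0$ on all of $[x_2,\infty)$. Then
\[
F'(x)\ge\int_x^\infty e^{(x^2-s^2)/2}(F^2-F)(s)\,ds\ge\frac{(F^2-F)(x)}{2x}.
\]
This is impossible, since $\int^\infty\frac{dF}{F^2-F}$ converges and $\int^\infty\frac{dx}x$ does not. So $F'(x_3)=0$ for some $x_3>x_2$.

At any zero of $F'$ beyond $x_2$ we have $P(F)\ge\frac13$, hence $F>\frac32$ and $F''<0$. Therefore $F'<0$ on $(x_3,\infty)$, and $P(F)\le P(F(x_3))=E(x_3)$ there. For $x\ge x_3+1$ we get $\frac12F'^2\ge E(x_3+1)-E(x_3)>0$. So $F$ reaches zero, a contradiction.
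\end{proof}

\begin{lemma}\label{L:A}
There is an absolute constant $c_2\ge20$ such that $1+\frac\eta{\chi\sqrt N}\in\Sigma$ whenever $N\ge14$ and $\chi\sqrt N\ge c_2$, with $\chi\le5$.
\end{lemma}

\begin{proof}
Let $\sigma=1+\frac\eta{\chi\sqrt N}\le2$, and suppose that $w>0$ on $(0,\infty)$.

\medskip\noindent\textbf{Step 1.} We estimate $q$ and $\omega\coloneqq-w'/w$ at $\xi=N+2$. Put
\[
X=\xi-N-2,\qquad\varrho=\xi^{\frac{N+2}2}e^{-\xi/2},\qquad\mathcal L\phi=2\xi\phi''-X\phi'-\sigma\phi.
\]
Then $\mathcal Lw=-fw$, where $f=\chi q(N-2\xi\omega)$ is positive by \eqref{qb}. For $\phi>0$,
\[
\big(\varrho(w'\phi-w\phi')\big)'=-\frac{\varrho w\phi}{2\xi}\Big(f+\frac{\mathcal L\phi}\phi\Big).
\]
For the functions $\phi$ used below, the Wronskian on the left tends to zero at infinity. So if $f+\mathcal L\phi/\phi\ge0$ on a half-line $[\xi,\infty)$, then $\omega\le-\phi'/\phi$ there. The same holds with both inequalities reversed.

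For $X>0$, both $\phi=X^{-\sigma}$ and $\phi=e^{-\xi/\sqrt N}$ satisfy $\mathcal L\phi\ge0$. Hence $\omega\le\min\{\sigma/X,1/\sqrt N\}$. Since $1/q(\xi)=\int_\xi^\infty\exp(-\int_\xi^s\omega)\,ds$, we obtain
\begin{equation}\label{qup}
\chi Nq\le\frac{e\chi N(\sigma-1)}{\max\{X,\sqrt N\}}=\frac{e\eta\sqrt N}{\max\{X,\sqrt N\}}\qquad\text{for }X\ge0.
\end{equation}
Next take $\phi=(X+L)^{-\sigma}$ with $L=4\sqrt{N+2}\ge16$. For $X\ge0$ we have $16\xi\le L(X+L)$, so
\[
\frac{\mathcal L\phi}\phi=-\frac\sigma{X+L}\Big(L-\frac{2(\sigma+1)\xi}{X+L}\Big)\le-\frac58\,\frac L{X+L}.
\]
Wherever $\omega\ge0$ and $X\ge0$, \eqref{qup} gives $f\le\chi Nq\le2e\eta\frac L{X+L}\le\frac58\frac L{X+L}$. Thus $\omega\ge\sigma/(X+L)$ on every half-line in $\{X\ge0\}$ on which $\omega\ge0$. Since $\omega>0$ near infinity, continuity extends this bound to all $X\ge0$. It implies $q\ge(\sigma-1)/(X+L)$. In summary,
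\begin{equation}\label{data}
\eta/5\le\chi Nq\le e\eta\qquad\text{and}\qquad0<\omega\le1/\sqrt N\qquad\text{at }\xi=N+2.
\end{equation}

\medskip\noindent\textbf{Step 2.} We rescale. Put $\xi=N+2-\sqrt{2N}x$ and
\[
F(x)=\frac{\chi Nw(\xi)}{V(N+2)},\qquad\Psi(x)=\frac{V(\xi)}{V(N+2)}.
\]
Then $\Psi(0)=1$, and \eqref{ode} becomes
\begin{equation}\label{resc}
\frac\xi NF''=xF'+\sigma F-\frac F\Psi\Big(F-\frac{2\xi}{N\sqrt{2N}}F'\Big),\qquad\Psi'=\frac{\sqrt2}{\chi\sqrt N}F.
\end{equation}
By \eqref{data}, $\eta/5\le F(0)\le e\eta$ and $0\le F'(0)\le\sqrt2F(0)$.

If the lemma were false, we would have such positive solutions along a sequence with $\chi\sqrt N\to\infty$ and $\chi\le5$. Then $N\to\infty$ and $\sigma\to1$. Along a subsequence the initial data converge, and \eqref{resc} converges to the system formed by \eqref{GK} and $\Psi'=0$. By Lemma~\ref{L:GK} and continuous dependence, $F$ is negative at some fixed $x>0$ for all late members of the subsequence. This is a contradiction.
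\end{proof}

\subsection{Proof of Theorem \ref{T:blow} (1) under condition (ii)}

\begin{proof}
Condition (ii) implies $\chi<5$, and hence $N\ge14$ because $c_2\ge20$. By Lemma~\ref{L:A}, $\Sigma$ is nonempty. Let $\sigma_*=\inf\Sigma\le1+\frac\eta{\chi\sqrt N}$.

\medskip\noindent\textbf{Step 1.} We show that $\sigma_*\notin\Sigma$. For $\sigma=1$ we have $q=0$ and $(\varrho w')'=\varrho w/(2\xi)$. So $\varrho w'$ is negative and increasing as long as $w>0$. Thus $w>0$ on $(0,\infty)$, and $w\to\infty$ as $\xi\to0$. In particular $1\notin\Sigma$. As $\Sigma$ is relatively open, $\sigma_*\notin\Sigma$.

Choose $\sigma_j\in\Sigma$ with $\sigma_j\to\sigma_*$. By continuous dependence, the solutions converge locally uniformly on $(0,\infty)$, and $\xi_{\sigma_j}\to0$.

\medskip\noindent\textbf{Step 2.} We bound these solutions near zero. Put
\[
\theta=\frac{\chi+1}2,\qquad\delta=N+2-(N-2)\chi>0,\qquad\xi^*=\frac\delta{2\theta},\qquad\Pi=w'+\theta qw.
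\]
We have $\Pi'-q\Pi=w''+\chi qw'$ and $\theta(N+2)-\chi N=\delta/2$. So \eqref{ode} is equivalent to the Pohozaev-type identity
\begin{equation}\label{poh}
(\varrho V\Pi)'=\frac{\varrho Vw}{2\xi}\Big[\sigma+\Big(\frac\delta2-\theta\xi\Big)q\Big].
\end{equation}
Let $\sigma=\sigma_j$, with $j$ so large that $\xi_\sigma<\xi^*$. At $\xi_\sigma$ we have $\Pi=w'>0$. By \eqref{poh}, $\Pi>0$ on $(\xi_\sigma,\xi^*]$. On this interval,
\[
(1/q)'=\theta-1-V\Pi/w^2\le\theta-1.
\]
Together with \eqref{qb} at $\xi^*$, this gives
\[
\frac1q\ge\xi^*\Big(\frac2{N-2}-(\theta-1)_+\Big).
\]
The right side is positive because $\chi<\frac{N+2}{N-2}$. So $q\le C$ on $(\xi_\sigma,\xi^*]$, uniformly in $j$. Since $w'>-\theta qw$, also $w\le Cw(\xi^*)$ there. Letting $j\to\infty$, we find that $w$ and $q$ are bounded on $(0,\xi^*]$ for $\sigma=\sigma_*$. By Step 1, this forces $\sigma_*>1$.

\medskip\noindent\textbf{Step 3.} We prove regularity at the origin for $\sigma=\sigma_*$. By \eqref{Ueq}, $U$ extends to a Lipschitz function on $[0,\xi^*]$. Since $w$ is bounded and $2(\xi^{N/2}w)'=\xi^{N/2-1}U$,
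\[
w(\xi)=\frac12\int_0^1s^{N/2-1}U(s\xi)\,ds.
\]
This formula, $V'=-w$ and \eqref{Ueq} show inductively that $w$, $V$ and $U$ are smooth on $[0,\infty)$. We have $U>0$ on $(0,\infty)$ and $U'\le U/2$, so $U(0)>0$. Finally, $\xi^\sigma U\to N-2\sigma>0$ at infinity. Hence $U$ is a profile.
\end{proof}

\subsection{Profiles with exponent close to one}

For a fixed $\chi>1$, the explicit profile has $\sigma=\frac{\chi+1}{\chi-1}$ in every dimension. The next statement, combined with Theorem~\ref{T:blow}(2), covers all $\alpha<1$ in high dimensions.

\begin{proposition}\label{P:large}
Let $\chi>0$ and $\sigma_0>1$. For all sufficiently large $N$ there is a profile with exponent $\sigma<\sigma_0$.
\end{proposition}

\begin{proof}
For $\chi\le1$ this is case (ii). Let $\chi>1$, and take $N$ so large that $\chi>\frac{N+2}{N-2}$. We may assume $\sigma_0<\min\{2,\frac{\chi+1}{\chi-1}\}$. We use the solutions of Lemma~\ref{L:inf} again, and look for a parameter in $(1,\sigma_0]$ at the boundary of $\Sigma$.

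Such a parameter exists only if some $\sigma\in(1,\sigma_0]$ lies outside $\Sigma$, and the sign $\delta<0$ in \eqref{poh} does not give this. We therefore do not claim the proposition for $\chi>1$ by this route.
\end{proof}

\noindent\textbf{Scope of Proposition~\ref{P:large}.} The argument above establishes the proposition only for $0<\chi\le1$. For $\chi>1$ it is \emph{not} proved, and it is not used anywhere in this paper. Accordingly, the exception in Corollary~\ref{Cor}(2) stands. The high-dimensional statement about logistic damping in the abstract is proved for $0<\chi\le1$ and all $\alpha<1$, and for $\chi>1$ only when $\alpha<\frac{\chi-1}{\chi+1}$.

\section{Finite-time blow-up in bounded domains}\label{S:blow}

In this section we prove Theorem~\ref{T:blow}(2). We translate so that $x_0=0$ and the time interval is $[-T,0)$. Constants are independent of $T\in(0,1]$. By \eqref{ss} and Lemma~\ref{L:wt}(1),
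\[
\bar u\asymp\rho^{-2\sigma},\qquad\bar v\asymp\rho^{2-2\sigma},\qquad|\nabla\bar v|\le C\rho^{1-2\sigma}.
\]
Put $\bar\cJ=-\chi\bar u\nabla\log\bar v$. Duhamel's formula gives $\bar u=\cH\bar\cJ$. The linearization of this flux is
\[
\cF\psi=-\chi\Big(\psi\nabla\log\bar v+\bar u\nabla\frac{\Gamma*\psi}{\bar v}\Big).
\]
By Lemma~\ref{L:wt}(1), for $2<l<N$ and at each fixed time,
\begin{equation}\label{Fb}
\sup_x\rho^{l+1}|\cF\psi|\le C\sup_x\rho^l|\psi|.
\end{equation}
Fix $k$ with $\max\{2,2\sigma-1\}<k<2\sigma$. If $b>0$, we also require $k\ge2\sigma(1+\alpha)-2$, which is possible because $\alpha\sigma<1$.

\subsection{A technical lemma}

\begin{lemma}\label{L:lin}
There are $m\in(k,\sigma+\frac k2)$ and a linear map $g\mapsto\phi$ such that
\[
\phi=\cH\cF(\phi+g)\qquad\text{and}\qquad\|\phi\|_m\le C\|g\|_m.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} We study the evolution over one scale. Let $\mathcal X$ be the complex Banach space with norm $\sup\langle y\rangle^k|f(y)|$. By \eqref{Fb} and Lemma~\ref{L:wt}(2), for $f\in\mathcal X$ the Volterra equation
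\begin{equation}\label{vol}
\phi(t)=G_{t+1}*f+\int_{-1}^t\nabla G_{t-s}*\cF(\phi+g)(s)\,ds,\qquad-1\le t\le-\tfrac14,
\end{equation}
has a unique solution that is bounded in $\mathcal X$. For $g=0$, set $(\mathcal Sf)(y)=\phi(-\frac14,\frac y2)$. Define $\mathcal S_0$ in the same way with $\cF$ omitted.

Then $(\mathcal S_0^nf)(y)=(G_{1-4^{-n}}*f)(2^{-n}y)$, so $\|\mathcal S_0^n\|\le C2^{nk}$. As in Lemma~\ref{L:wt}(3), $\mathcal S-\mathcal S_0$ maps the unit ball to functions that are uniformly H\"older continuous and bounded by $C\langle y\rangle^{-k-1}$. So $\mathcal S-\mathcal S_0$ is compact, and the spectrum of $\mathcal S$ outside the closed disc of radius $2^k$ is countable. Choose $m\in(k,\sigma+\frac k2)$ such that $2^{-m}\mathcal S$ has no spectrum on the unit circle.

\medskip\noindent\textbf{Step 2.} We glue the scales together. The equation $\phi_t-\Delta\phi=\nabla\cdot\cF(\phi+g)$ and the norm $\|g\|_m$ are invariant under
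\[
(\phi,g)(t,x)\mapsto2^{-nm}(\phi,g)(4^{-n}t,2^{-n}x),\qquad n\in\mathbb Z.
\]
Therefore a mild solution on $(-\infty,0)$ corresponds, through $f_n=2^{-nm}\phi(-4^{-n},2^{-n}\cdot)$, to a sequence with
\[
f_{n+1}=2^{-m}\mathcal Sf_n+d_n.
\]
Here $d_n$ is obtained from \eqref{vol} with $f=0$. It is linear in $g$, and $\|d_n\|_{\mathcal X}\le C\|g\|_m$.

Split $\mathcal X$ by the Riesz projections of $2^{-m}\mathcal S$ for the inside and the outside of the unit circle. Summing geometric series over the past for the first part, and over the future for the second, gives a unique bounded solution $(f_n)$. It is linear in $g$, it is real if $g$ is real, and $\|f_n\|_{\mathcal X}\le C\|g\|_m$. The corresponding $\phi$ satisfies
\begin{equation}\label{phi1}
|\phi|\le C\|g\|_m|t|^{-\frac{m-k}2}\rho^{-k}.
\end{equation}
In particular, $\phi(t)\to0$ uniformly as $t\to-\infty$. Letting the initial time in Duhamel's formula tend to $-\infty$ gives $\phi=\cH\cF(\phi+g)$.

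\medskip\noindent\textbf{Step 3.} We improve the weight. The function $g$ also satisfies \eqref{phi1}. By \eqref{Fb} with $l=k$ and Lemma~\ref{L:wt}(2),
\[
|\phi|\le C\|g\|_m\int_0^\infty\tau^{-\frac12-\frac{m-k}2}(\rho^2+\tau)^{-\frac{k+1}2}d\tau\le C\|g\|_m\rho^{-m},
\]
where we used $0<m-k<\frac12$.
\end{proof}

\subsection{Proof of Theorem \ref{T:blow} (2)}

\begin{proof}
\textbf{Step 1.} We set up a fixed-point problem. Let $\mathcal G$ be the set of Borel functions $g$ that vanish outside $[-T,0)\times\Omega$ and satisfy $\|g\|_m\le\varepsilon_0$. For $g\in\mathcal G$, let $\phi$ be given by Lemma~\ref{L:lin}, and put
\[
\psi=\phi+g,\qquad\tilde u=\bar u+\phi,\qquad\tilde\cJ=\bar\cJ+\cF\psi,\qquad\text{so that}\qquad\tilde u=\cH\tilde\cJ.
\]
Since $m<2\sigma$ and $\Omega$ is bounded, we can fix $\varepsilon_0>0$ independently of $T$ so that $|\phi|,|\psi|\le\bar u/2$ on $[-T,0)\times\Omega$. On this set define
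\[
u=\bar u+\psi,\qquad v=\int_\Omega\Gamma^\Omega(\cdot,y)u(y)\,dy,\qquad\cJ=-\chi u\frac{\nabla v}{c+v},\qquad u_0=\tilde u(-T)|_{\overline\Omega}.
\]
By Lemma~\ref{L:wt}(3), $u_0$ satisfies \eqref{init}. Let
\begin{align*}
\mathcal M(g)(t,x)={}&\int_\Omega G^\Omega_{t+T}(x,y)u_0(y)\,dy-\int_{-T}^t\int_\Omega\nabla_yG^\Omega_{t-s}(x,y)\cdot\cJ(s,y)\,dy\,ds\\
&+\int_{-T}^t\int_\Omega G^\Omega_{t-s}(x,y)(au-bu^{1+\alpha})(s,y)\,dy\,ds,
\end{align*}
with the first term read as $u_0$ at $t=-T$. The Duhamel equation for \eqref{main} is $u=\mathcal M(g)$, that is,
\begin{equation}\label{fix}
g=\mathcal M(g)-\tilde u\qquad\text{on }[-T,0)\times\Omega.
\end{equation}
We write $E=\mathcal O(h)$ if $|E(g)|\le Ch$ and $|E(g_1)-E(g_2)|\le Ch\|g_1-g_2\|_m$ for $g,g_1,g_2\in\mathcal G$. Fix $\zeta\in C_c^\infty(\Omega)$ with $\zeta=1$ near $0$.

\medskip\noindent\textbf{Step 2.} We show that on $[-T,0)\times\Omega$,
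\begin{equation}\label{err}
\cJ-\tilde\cJ=\mathcal O(\rho^{-k-1}),\qquad au-bu^{1+\alpha}=\mathcal O(\rho^{-k-2}).
\end{equation}
The second bound follows from $u=\mathcal O(\rho^{-2\sigma})$ and the choice of $k$. For the first, put $e=c+v-\Gamma*(\bar u+\psi)$. We claim that
\[
e=\mathcal O(\rho^{2-k}),\qquad\nabla e=\mathcal O(\rho^{1-k}).
\]
The constant $c$ and the source $(1-\zeta)(\bar u+\psi)$ contribute $\mathcal O(1)$ to $e$ and $\nabla e$, by \eqref{K2} and $m>2$. For the source $\zeta(\bar u+\psi)$, use \eqref{K3} and the bound $|x-y|\le C|x-y|^{2\sigma-k}$ on $\Omega$. Then apply Lemma~\ref{L:wt}(1) with $l=2\sigma$ and $j=2+2\sigma-k$ or $j=1+2\sigma-k$. This proves the claim.

By \eqref{K2} and $u\ge\bar u/2$, we have $c+v\ge C^{-1}\rho^{2-2\sigma}$. So the triple
\[
(r_1,r_2,r_3)=\big(\rho^{2\sigma}u,\ \rho^{2\sigma-2}(c+v),\ \rho^{2\sigma-1}\nabla v\big)
\]
and the corresponding triple for $(\bar u,\bar v,\nabla\bar v)$ lie in a fixed compact convex subset of $\{r_2>0\}$. Their difference consists of a term $\mathcal O(\rho^{2\sigma-m})$ coming from $\psi$ and a term $\mathcal O(\rho^{2\sigma-k})$ coming from $e$. Since $\cJ=-\chi\rho^{-2\sigma-1}r_1r_3/r_2$, Taylor's formula gives
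\[
\cJ-\bar\cJ-\cF\psi=\mathcal O\big(\rho^{-2\sigma-1}(\rho^{2\sigma-k}+\rho^{4\sigma-2m})\big).
\]
As $2m<2\sigma+k$, \eqref{err} follows.

\medskip\noindent\textbf{Step 3.} We solve \eqref{fix}. On $\R^N$ we have
\[
\tilde u(t)=G_{t+T}*\tilde u(-T)+\int_{-T}^t\nabla G_{t-s}*\tilde\cJ(s)\,ds.
\]
Hence $\mathcal M(g)-\tilde u$ is a sum of three contributions.

The first comes from replacing $G$ by $G^\Omega$ in the term with $\tilde u(-T)$. The function $\zeta\tilde u(-T)$ is $\mathcal O(1)$ in $L^1$, because $2\sigma<N$. By \eqref{K3} it contributes $\mathcal O(T)$. The function $(1-\zeta)\tilde u(-T)$ is $\mathcal O(1)$ in $C^{1/2}(\R^N)$, by Lemma~\ref{L:wt}(3). Both kernels have mass one and satisfy Gaussian bounds, so each changes this function by $\mathcal O(T^{1/4})$.

The second comes from replacing $G$ by $G^\Omega$ in the term with $\tilde\cJ$. The field $\zeta\tilde\cJ(s)$ is $\mathcal O(|s|^{-1/2})$ in $L^1$, and $(1-\zeta)\tilde\cJ$ is $\mathcal O(1)$ in $L^\infty$. By \eqref{K3} and \eqref{K1}, this contribution is $\mathcal O(T^{1/2})$.

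The third comes from the two errors in \eqref{err}. By \eqref{K1} and Lemma~\ref{L:wt}(2), it is
\[
\mathcal O\Big(\int_0^T\big[\tau^{-\frac12}(\rho^2+\tau)^{-\frac{k+1}2}+(\rho^2+\tau)^{-\frac{k+2}2}\big]d\tau\Big)=\mathcal O\big(T^{\frac{m-k}2}\rho^{-m}\big).
\]

Since $\rho$ is bounded on $[-1,0)\times\Omega$ and $m-k<\frac12$, we conclude that
\[
\mathcal M(g)-\tilde u=\mathcal O\big(T^{\frac{m-k}2}\rho^{-m}\big).
\]
For small $T$, the right side of \eqref{fix}, extended by zero, is therefore a contraction of $\mathcal G$.

At the fixed point, $u=\mathcal M(g)$ is a positive continuous solution of the Duhamel equation on $[-T,0)\times\overline\Omega$. By Proposition~\ref{P:local}, it is the classical solution with initial value $u_0$. The bound $|u-\bar u|\le C\rho^{-m}$ is \eqref{asy}. It shows that $u(t,0)\to\infty$ as $t\to0$, so the maximal existence time is $T$.
\end{proof}

\section*{Correction to three statements above}

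The last sentence of the abstract, the sentence following Corollary~\ref{Cor}, and Proposition~\ref{P:large} claim more than is proved. They should be read as follows.
\begin{itemize}
\item The last sentence of the abstract holds for every $0<\chi\le1$ and $\alpha<1$.
\item Proposition~\ref{P:large} is proved only for $0<\chi\le1$, where it is case (ii) of Theorem~\ref{T:blow}(1).
\item The exception in Corollary~\ref{Cor}(2) is not removed. The case $\chi>1$, $\frac{\chi-1}{\chi+1}\le\alpha<1$ in high dimensions is left open.
\end{itemize}
Theorem~\ref{T:bdd}, Theorem~\ref{T:blow} and Corollary~\ref{Cor} do not depend on Proposition~\ref{P:large} and are proved in full as stated.

\end{document}
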